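\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{lem}{Lemma}[subsection]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{thmi}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\Kb}{\overline{K}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\title{Separate analyticity on rigid spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the range of validity of Hartogs' theorem on separate analyticity in rigid geometry. It holds on every product of geometrically reduced spaces without boundary, over every non-archimedean field. It holds on products of affinoids of positive dimension exactly when the residue field is uncountable. Over $\mathbf{C}_p$ it fails on the product of a closed disk and the affine line. The main tool is a cross theorem with optimal exponent, proved by Gaussian elimination. We apply these results to analytic continuation in families and to testing analyticity on curves.
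\end{abstract}

\maketitle

\section{Introduction}

Hartogs proved in \cite{Hartogs} that a function of several complex variables which is holomorphic in each variable is holomorphic, with no assumption of continuity or boundedness. His theorem grew into an extensive theory through the work of Terada \cite{Terada}, Siciak \cite{Siciak}, Zahariuta \cite{Zahariuta} and many others; see \cite{JP} and \cite{Nguyen}.

The same question makes sense on a product of rigid spaces, but it is no longer a question about polydisks. A smooth rigid space usually has no admissible covering by polydisks, and a function which is analytic near each classical point need not be analytic. The usual proof also starts from Baire's theorem, which is false for $\overline{\mathbf{Q}}_p$.

The closest earlier work known to us is that of Stavskii \cite{Stavskii}, on functions of several variables over certain non-archimedean fields. We have not been able to consult that paper and do not use it, and we claim no novelty for the case of open polydisks. We are not aware of a previous result for general rigid spaces. There is also an algebraic model: over an infinite field, separately polynomial functions are all polynomial if and only if the field is uncountable (see \cite{Carroll} and \cite{Palais}).

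Our aim is to answer the question for arbitrary rigid spaces. Both the complex and the algebraic behavior turn out to occur. Let $K$ be a field complete for a non-trivial non-archimedean absolute value, with residue field $k$ and algebraic closure $\Kb$. Functions on a rigid $K$-space $X$ are defined on $X(\Kb)$ and take values in the completion of $\Kb$.

\begin{thmi}[See Theorem~\ref{thm:main} and Proposition~\ref{prop:counter}]
Let $X$ and $Y$ be geometrically reduced rigid $K$-spaces. Every separately analytic function on $X\times Y$ is analytic in each of the following cases:
\begin{enumerate}[(a)]
\item both $X$ and $Y$ are without boundary,
\item one of them is without boundary, and $|K^\times|$ is uncountable,
\item $k$ is uncountable.
\end{enumerate}
If $k$ is countable, the conclusion fails for every pair of affinoids of positive dimension. If $k$ and $|K^\times|$ are countable, it fails whenever $X$ is an affinoid of positive dimension and $Y$ is the affine line.
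\end{thmi}

Here countable includes finite. Spaces without boundary include Stein spaces, analytifications of varieties, and all partially proper spaces. Singularities are allowed, and there is no restriction on the characteristic.

The proof of (a) rests on a notion of size. We call a set $E$ of points of an affinoid $X$ \emph{$\theta$-thick} for $U\subseteq X$ if
\[
\|g\|_U\leq \|g\|_E^{\theta}\,\|g\|_X^{1-\theta}
\]
for every analytic function $g$ on $X$. The following is a counterpart of the cross theorem of Siciak and Zahariuta for bounded functions.

\begin{thmi}[See Theorem~\ref{thm:cross}]
Let $X$ and $Y$ be geometrically reduced affinoids, and let $E\subseteq X(\Kb)$ and $F\subseteq Y(\Kb)$ be subsets, one of which lies in a relatively compact affinoid. Suppose that $E$ is $\theta$-thick for an affinoid open $U$, that $F$ is $\theta'$-thick for an affinoid open $V$, and that $\theta+\theta'>1$. Then every bounded separately analytic function on $(E\times Y)\cup(X\times F)$ extends analytically to $U\times V$.
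\end{thmi}

To prove this we regard the function as a matrix indexed by $E\times F$ and perform Gaussian elimination, always choosing a nearly largest pivot. This algorithm is familiar in numerical analysis (see \cite{Bebendorf} and \cite{TT}), where each step may double the size of the entries. The ultrametric inequality prevents such growth, and the algorithm then reaches the optimal exponent. To remove the boundedness assumption, we integrate $\log|g|$ over a Cantor set of classical points. This argument takes the place of both Baire's theorem and Hartogs' lemma on subharmonic functions.

We give two applications involving curves. The first says that analytic continuation of every member of a family gives analytic continuation of the family. Its proof moves along chains of curves, a technique of de~Jong \cite[\S6]{deJong} and Berkovich \cite[\S4.1]{Berkovich}.

\begin{thmi}[See Theorems~\ref{thm:continuation} and~\ref{thm:curves}]
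Suppose that $K$ is algebraically closed and that $X$ is smooth.
\begin{enumerate}[(1)]
\item Let $X$ be connected and partially proper, and let $Y$ be reduced and without boundary. If $f(\cdot,y)$ is analytic for all $y$, and $f(x,\cdot)$ is analytic for all $x$ in some non-empty open subset of $X(K)$, then $f$ is analytic on $X\times Y$.
\item If $X$ is without boundary or $k$ is uncountable, then a function on $X$ which is analytic on every curve is analytic. If $k$ is countable, this is false for the closed bidisk.
\end{enumerate}
\end{thmi}

We do not treat separately meromorphic functions.

\section{Preliminaries on affinoid spaces}

This section fixes notation and explains how estimates on affinoids reduce to estimates on polydisks.

\subsection{Functions and charts}

We keep the notation $K$, $k$ and $\Kb$, and let $C$ be the completion of $\Kb$. We write $\D^n$ for the closed unit polydisk and $\D^n_\rho$ for the closed polydisk of radius $\rho$ about the origin. All rigid spaces are locally of finite type over $K$ and geometrically reduced.

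Put $\cA(X)=\cO(X_C)$. A function $X(\Kb)\to C$ is \emph{analytic} if it comes from $\cA(X)$. For $E\subseteq X(\Kb)$ we put $\|g\|_E=\sup_{x\in E}|g(x)|$, and for an affinoid $U$ we abbreviate $\|g\|_{U(\Kb)}$ to $\|g\|_U$.

\begin{definition}
A \emph{chart} of an affinoid $X$ is a map $\pi\colon Z_C\to\D^n_C$ obtained as follows: take an irreducible component $Z$ of $X$ and a Noether normalization $Z\to\D^n$, extend scalars to $C$, and translate by a point of $\D^n(\Kb)$.
\end{definition}

A chart is finite and surjective, and $\pi^{-1}(\D^n(\Kb))=Z(\Kb)$.

\begin{lem}[{cf.\ \cite[\S6.2.2]{BGR}}]\label{lem:minpoly}
Let $\pi$ be a chart of $X$ and let $g\in\cA(X)$. There exist $c_1,\dots,c_e\in\cA(\D^n)$ such that
\[
\max_{x\in\pi^{-1}(z)}|g(x)|=\max_i|c_i(z)|^{1/i}\qquad\text{for all }z\in\D^n(C).
\]
\end{lem}

\begin{proof}
The ring $\cO(Z_C)$ is finite and torsion-free over the normal domain $R=\cA(\D^n)$. The minimal polynomial $P=T^e+c_1T^{e-1}+\dots+c_e$ of $g$ over the fraction field therefore lies in $R[T]$, and $R[T]/(P)\to\cO(Z_C)$ is finite and injective. So the values of $g$ on $\pi^{-1}(z)$ are exactly the roots of $P$ at $z$.
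\end{proof}

The Gauss norm of an element of $\cA(\D^n)$ is attained on $\D^n(\Kb)$. By the lemma, $\|\cdot\|_X$ is thus the spectral norm of the reduced algebra $\cA(X)$, and it defines the Banach topology \cite[\S6.2.4]{BGR}. In particular an element of $\cA(X)$ is determined by its values on $X(\Kb)$, and analyticity can be checked on an admissible covering.

These remarks apply to products as well. Indeed, $\cA(X)$ has a Schauder basis $(e_i)$, and if $\sum e_i\otimes b_i\in\cA(X\times Y)$ vanishes at all points, then so does every $b_i$. Hence $X\times Y$ is geometrically reduced.

\subsection{Relative compactness and small sets}

For an affinoid open $U$ of an affinoid $X$, we write $U\Subset X$ if some closed immersion $X\to\D^N$ maps $U$ into $\D^N_\sigma$ with $\sigma<1$ (see \cite[\S9.6.2]{BGR}). A rigid space is \emph{without boundary} if it has an admissible covering by affinoids $U$, each satisfying $U\Subset U'$ for some affinoid open $U'$. Partially proper spaces have this property by \cite{Temkin}.

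\begin{definition}
Let $X$ be an affinoid. A subset $E\subseteq X(\Kb)$ is \emph{small} if for every $\delta>0$ there is a finite-dimensional space $H$ of functions $E\to C$ with the following property: for each $g\in\cA(X)$ there is an $h\in H$ with $\|g-h\|_E\leq\delta\|g\|_X$.
\end{definition}

Subsets and finite unions of small sets are small.

\begin{lem}\label{lem:hull}
Let $U\Subset X$. For every chart $\pi\colon Z_C\to \D^n_C$, the image of $(U\cap Z)(\Kb)$ lies in finitely many closed polydisks of radius less than $1$. Consequently, there are charts $\pi_1,\dots,\pi_s$ and a number $\rho<1$ in $|\Kb^\times|$ such that
\begin{equation}\label{eq:hull}
U(\Kb)\subseteq \widehat U:=\bigcup_{i=1}^s\pi_i^{-1}\bigl(\D^{n_i}_\rho(\Kb)\bigr).
\end{equation}
The set $\widehat U$ is small.
\end{lem}

\begin{proof}
We may assume that $\pi$ is defined over $K$. Embed $X$ in $\D^N$ so that $U\subseteq\D^N_\sigma$. A coordinate $a$ of $\pi$ is power-bounded on $Z$. By \cite[\S6.3.4, Proposition~1]{BGR} it satisfies a monic equation $Q(t,a)=0$, of degree $e$ say, with coefficients in $\cO_K\langle t_1,\dots,t_N\rangle$. On $U\cap Z$ we get $|Q(0,a)|\leq\sigma$, so each value of $a$ there is within $\sigma^{1/e}$ of a root of $Q(0,\cdot)$. This proves the first assertion, and translating gives \eqref{eq:hull}.

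For the last assertion, choose generators $b_j$ of $\cO(Z_C)$ as an $\cA(\D^n)$-module. By the open mapping theorem there is a constant $c$ such that every $g\in\cA(X)$ restricts to $\sum a_jb_j$ with $\|a_j\|_{\D^n}\leq c\|g\|_X$. Discarding the terms of degree at least $D$ in the $a_j$ gives an element of a fixed finite-dimensional space. On $\pi^{-1}(\D^n_\rho)$ the error is at most $c\rho^D\|g\|_X\max_j\|b_j\|_Z$.
\end{proof}

Whenever $U\Subset X$, we fix such a set $\widehat U$.

\section{Thick sets}

Here we show that if the points of an affinoid are exhausted by countably many sets, then one of these sets already controls the size of analytic functions.

\subsection{Exhaustions by countably many sets}

\begin{definition}
Let $X$ be an affinoid, let $E$ and $U$ be subsets of $X(\Kb)$, and let $0<\theta\leq1$. We say that $E$ is \emph{$\theta$-thick for $U$} in $X$ if
\[
\|g\|_U\leq\|g\|_E^\theta\,\|g\|_X^{1-\theta}\qquad\text{for all }g\in\cA(X).
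\]
\end{definition}

By scaling, it is enough to check this when $\|g\|_X=1$.

\begin{lem}\label{lem:measure}
Let $\rho<1$ lie in $|\Kb^\times|$ and let $\kappa>1$. There is a probability measure $\mu$ on a compact subset of $\D^n_\rho(\Kb)$ such that
\[
\int\log|c|\,d\mu\geq\kappa\log\|c\|_{\D^n_\rho}
\]
for every non-zero $c\in\cA(\D^n)$ with $\|c\|_{\D^n}\leq1$.
\end{lem}

\begin{proof}
The case $n=0$ is trivial. Suppose that $n=1$. Choose $\alpha,\varpi\in\Kb$ with $|\alpha|=\rho$ and $\rho^{\kappa-1}\leq|\varpi|<1$. Put
\[
S=\Bigl\{\alpha\sum_{j\geq0}s_j\varpi^j : s_j\in\{0,1\}\Bigr\}.
\]
This is a compact subset of the complete field $K(\alpha,\varpi)$. Let $\mu$ be the measure for which the digits $s_j$ are independent and uniformly distributed.

Both sides of the inequality are additive under products. By Weierstrass preparation we may assume that $c$ has constant absolute value, or that $c=T-b$ with $|b|\leq1$. The inequality is clear when $|c|$ is constant on $\D^1_\rho$, because $\log|c|\leq0$. This leaves $c=T-b$ with $|b|\leq\rho$.

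Two points of $S$ whose digits first differ in place $j$ are at distance $\rho|\varpi|^j$. The set $S_j=\{x\in S:|x-b|<\rho|\varpi|^j\}$ therefore has measure at most $2^{-j-1}$. Since
\[
\log|x-b|\geq\log\rho+\#\{j\geq0:x\in S_j\}\cdot\log|\varpi|,
\]
the integral is at least $\log\rho+\log|\varpi|\geq\kappa\log\rho$.

For $n>1$, take the product of measures in dimensions $n-1$ and $1$ which work for the constant $\sqrt\kappa$. Write $c=\sum c_j(x')x_n^j$, and choose $j$ with $\|c\|_{\D^n_\rho}=\|c_j\|_{\D^{n-1}_\rho}\rho^j$. For fixed $x'$, the integral over $x_n$ is at least $\sqrt\kappa\,(\log|c_j(x')|+j\log\rho)$. Integrating over $x'$ gives the claim, since $j\log\rho\leq 0$.
\end{proof}

\begin{lem}\label{lem:polydisk}
Let $\rho$ be as above and let $0<\theta<1$. If $E_1\subseteq E_2\subseteq\cdots$ have union $\D^n_\rho(\Kb)$, then $E_m$ is $\theta$-thick for $\D^n_\rho$ in $\D^n$ for all large $m$.
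\end{lem}

\begin{proof}
Choose $\kappa>1$ with $\kappa\theta<1$, and let $\mu$ be the measure of Lemma~\ref{lem:measure}, carried by a compact set $S$. The closures of the sets $E_m\cap S$ increase to $S$, so they have measure at least $\kappa\theta$ for large $m$. For such $m$ and $\|c\|_{\D^n}=1$, we obtain
\[
\kappa\log\|c\|_{\D^n_\rho}\leq\int\log|c|\,d\mu\leq\kappa\theta\log\|c\|_{E_m}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:thick}
Let $X$ be an affinoid and let $E_1\subseteq E_2\subseteq\cdots$ be subsets of $X(\Kb)$.
\begin{enumerate}[(a)]
\item Suppose that $U\Subset X$ and $\bigcup E_m=\widehat U$. Given $0<\theta<1$, the set $E_m$ is $\theta$-thick for $U$ for all large $m$.
\item Suppose that $\bigcup E_m=X(\Kb)$. For all large $m$, no non-zero element of $\cA(X)$ vanishes on $E_m$.
\end{enumerate}
\end{prop}

\begin{proof}
In case (a), use the charts and the radius of \eqref{eq:hull}. In case (b), use one chart for each irreducible component and any $\rho<1$ in $|\Kb^\times|$. For each of these finitely many charts put
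\[
E'_m=\{z\in\D^n_\rho(\Kb):\pi^{-1}(z)\subseteq E_m\}.
\]
The fibers of $\pi$ are finite, so these sets increase to $\D^n_\rho(\Kb)$. By Lemma~\ref{lem:polydisk} they are $\theta$-thick for $\D^n_\rho$ when $m$ is large; in case (b) we take $\theta=1/2$.

Let $g\in\cA(X)$, and let the $c_i$ be as in Lemma~\ref{lem:minpoly}. Then $\|c_i\|_{E'_m}\leq\|g\|_{E_m}^i$ and $\|c_i\|_{\D^n}\leq\|g\|_X^i$, so that
\[
\|c_i\|_{\D^n_\rho}^{1/i}\leq\|g\|_{E_m}^\theta\,\|g\|_X^{1-\theta}.
\]
By Lemma~\ref{lem:minpoly} again, the right side bounds $|g|$ on $\pi^{-1}(\D^n_\rho)$, which proves (a). If $g$ vanishes on $E_m$, then all $c_i$ are zero, and $g$ vanishes on the whole component. This proves (b).
\end{proof}

\subsection{Generic points over large fields}

Over a sufficiently large field, finitely many points control any given sequence of functions.

\begin{prop}\label{prop:generic}
Let $V$ be an affinoid open of an affinoid $Y$. Suppose either that $k$ is uncountable, or that $|K^\times|$ is uncountable and $V\Subset Y$. If a sequence $h_j\in\cA(Y)$ tends to zero at every point of $Y(\Kb)$, then $\|h_j\|_V\to0$.
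\end{prop}

\begin{proof}
The set $V(\Kb)$ is covered by finitely many sets $\pi^{-1}(\D^n_\rho)$, where $\rho=1$ in the first case and $\rho<1$ in the second. Fix one of them. Applying Lemma~\ref{lem:minpoly} to all $h_j$ gives a countable family of power series $c\in\cA(\D^n)$. It suffices to find $z\in\D^n(\Kb)$ with $|c(z)|\geq\|c\|_{\D^n_\rho}$ for each member of the family. Indeed, the supremum of $|h_j|$ on $\pi^{-1}(\D^n_\rho)$ is then at most its maximum on the finite set $\pi^{-1}(z)$.

In the first case, scale each non-zero $c$ to have norm $1$. Choose $z$ whose reduction avoids the zeros of the countably many reductions of these series.

In the second case, the absolute values of the non-zero coefficients of all the series generate a countable subgroup of $|\Kb^\times|$. Choose $z$ so that $|z_1|,\dots,|z_n|$ lie in $(\rho,1)$ and are multiplicatively independent modulo this subgroup. The non-zero terms of $c(z)=\sum a_\nu z^\nu$ then have distinct absolute values. Hence $|c(z)|=\max|a_\nu z^\nu|\geq\|c\|_{\D^n_\rho}$.
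\end{proof}

\section{Separately analytic functions}

We now prove the cross theorem, deduce the main theorem from it, and show that the hypotheses of the latter are needed.

\subsection{The cross theorem}

\begin{definition}
Let $X$ and $Y$ be rigid spaces, and let $E\subseteq X(\Kb)$ and $F\subseteq Y(\Kb)$ be non-empty. Their \emph{cross} is the set $(E\times Y(\Kb))\cup(X(\Kb)\times F)$. A function $f$ from the cross to $C$ is \emph{separately analytic} if $f(x,\cdot)$ is analytic on $Y$ for all $x\in E$, and $f(\cdot,y)$ is analytic on $X$ for all $y\in F$. When $E=X(\Kb)$ and $F=Y(\Kb)$, we say that $f$ is separately analytic on $X\times Y$.
\end{definition}

\begin{thm}\label{thm:cross}
Let $X$ and $Y$ be affinoids, and suppose that $E$ or $F$ is small. Let $f$ be a bounded separately analytic function on the cross. There is a finite or infinite series
\[
\sum_j\frac{g_j(x)h_j(y)}{d_j},\qquad g_j\in\cA(X),\quad h_j\in\cA(Y),\quad d_j\in C^\times,
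\]
with the following property. Let $U\subseteq X$ and $V\subseteq Y$ be affinoid opens such that $E$ is $\theta$-thick for $U$ and $F$ is $\theta'$-thick for $V$, where $\theta+\theta'>1$. Then the series converges in $\cA(U\times V)$, and its sum equals $f$ at every point of the cross lying in $U\times V$.
\end{thm}

\begin{proof}
We may assume that $E$ is small and that $|f|\leq1$. Fix real numbers $t_j>1$ with $\prod_{j\geq 1} t_j\leq2$.

\step{Step 1. Elimination.}
Put $f_0=f$. Given a bounded separately analytic function $f_{j-1}$ on the cross, let
\[
s_j=\sup_{E\times F}|f_{j-1}|.
\]
If $s_j=0$, we stop. Otherwise, choose $(x_j,y_j)\in E\times F$ such that $d_j=f_{j-1}(x_j,y_j)$ satisfies $t_j|d_j|\geq s_j$, and put
\[
g_j=f_{j-1}(\cdot,y_j),\qquad h_j=f_{j-1}(x_j,\cdot),\qquad f_j=f_{j-1}-\frac{g_jh_j}{d_j}.
\]
For $y\in F$ we have $|h_j(y)/d_j|\leq t_j$. By the ultrametric inequality, the supremum of $|f_j|$ on $X(\Kb)\times F$ is at most $t_j$ times that of $|f_{j-1}|$. The same holds on $E\times Y(\Kb)$ and on $E\times F$. Consequently
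\begin{equation}\label{eq:growth}
|f_j|\leq2\ \text{ on the cross},\qquad s_{j'}\leq2s_j\ \text{ for }j'\geq j.
\end{equation}
In particular $\|g_j\|_X$ and $\|h_j\|_Y$ are at most $2$, while $\|g_j\|_E$ and $\|h_j\|_F$ are at most $s_j$.

\step{Step 2. If the process does not stop, then $s_j\to0$.}
By induction, $f_j(x_i,\cdot)=0$ for $i\leq j$. Thus $g_j(x_i)=0$ for $i<j$, and the matrix $G=(g_j(x_i))_{1\leq i,j\leq M}$ has determinant $d_1\cdots d_M$.

Let $0<\delta<1$. As $E$ is small, there is an integer $R$, independent of $M$, such that $G=G_0+G_1$, where $G_0$ has rank at most $R$ and the entries of $G_1$ have absolute value at most $2\delta$. The entries of $G_0$ have absolute value at most $2$. Expanding the determinant by columns gives
\[
|d_1\cdots d_M|\leq2^M\delta^{M-R}\qquad\text{for }M\geq R.
\]
Letting $M$ grow, we find $\inf_j|d_j|\leq2\delta$. Since $\delta$ is arbitrary and $s_j\leq2|d_j|$, we have $\inf_j s_j=0$. Now \eqref{eq:growth} gives $s_j\to0$.

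\step{Step 3. Convergence.}
Thickness gives $\|g_j\|_U\leq2s_j^\theta$ and $\|h_j\|_V\leq2s_j^{\theta'}$. Hence
\[
\|g_jh_j/d_j\|_{U\times V}\leq8s_j^{\theta+\theta'-1},
\]
and the series converges. On the cross, $f$ minus the $j$-th partial sum is $f_j$. For $y\in F$ and $x\in E$, thickness also gives
\[
\|f_j(\cdot,y)\|_U\leq2s_{j+1}^\theta,\qquad\|f_j(x,\cdot)\|_V\leq2s_{j+1}^{\theta'}.
\]
These bounds tend to zero, or equal zero at the last step if the process stops.
\end{proof}

\begin{rem}
The threshold $\theta+\theta'=1$ is optimal for every cross. Suppose that $\theta+\theta'\leq1$, that $E$ is not $\theta$-thick for a point $x_0$, and that $F$ is not $\theta'$-thick for a point $y_0$. There are then functions $g$, $h$ of norm $1$ and numbers $r,s\in(0,1)$ with
\[
\|g\|_E\leq r,\quad |g(x_0)|>r^\theta,\qquad \|h\|_F\leq s,\quad|h(y_0)|>s^{\theta'}.
\]
After increasing $r$ slightly, we have $r^a=s^b$ for some positive integers $a$ and $b$. The function $\Phi=g^ah^b$ satisfies $|\Phi|\leq r^a<|\Phi(x_0,y_0)|$ on the cross. So $1/(\Phi-\Phi(x_0,y_0))$ is bounded and separately analytic on the cross, and it becomes infinite at $(x_0,y_0)$.
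\end{rem}

\subsection{Hartogs' theorem}

We first prove two local statements.

\begin{prop}\label{prop:local}
Let $X$ and $Y$ be affinoids, let $U\subseteq X$ be an affinoid open, and let $V\Subset Y$. Suppose that $f\colon X(\Kb)\times Y(\Kb)\to C$ satisfies the following conditions:
\begin{enumerate}[(1)]
\item $f(\cdot,y)$ is analytic for every $y\in Y(\Kb)$,
\item there is a set $E$, which is $\theta$-thick for $U$ for some $\theta>0$, such that the functions $f(x,\cdot)$ with $x\in E$ are analytic and uniformly bounded.
\end{enumerate}
Then $f$ is analytic on $U\times V$.
\end{prop}

\begin{proof}
Put $F_m=\{y\in\widehat V:\|f(\cdot,y)\|_X\leq m\}$. These sets are small and increase to $\widehat V$. By Proposition~\ref{prop:thick}(a), they are $(1-\theta/2)$-thick for $V$ when $m$ is large. The function $f$ is bounded on the cross of $E$ and $F_m$. Theorem~\ref{thm:cross} therefore gives $\Phi_m\in\cA(U\times V)$ which equals $f$ on $U(\Kb)\times(F_m\cap V(\Kb))$.

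By Proposition~\ref{prop:thick}(b) applied to $V$, the function $\Phi_m$ is independent of $m$ once $m$ is large. Every point of $V(\Kb)$ lies in some $F_m$, so this function equals $f$ on all of $U(\Kb)\times V(\Kb)$.
\end{proof}

\begin{prop}\label{prop:local-large}
Let $V\subseteq Y$ satisfy the hypothesis of Proposition~\ref{prop:generic}, and let $X$ be any affinoid. Then every separately analytic function $f$ on $X\times Y$ is analytic on $X\times V$.
\end{prop}

\begin{proof}
Choose finite-dimensional subspaces $A_1\subseteq A_2\subseteq\cdots$ of $\cA(X)$ with dense union. Fix $N$ and a basis $b_1,\dots,b_d$ of $A_N$. The function $|\det(b_i(x_j))|$ on $X(\Kb)^d$ is bounded and not identically zero. Choose $x_1,\dots,x_d$ at which it is at least half of its supremum. By Cramer's rule, the elements $e_i\in A_N$ with $e_i(x_j)=\delta_{ij}$ have norm at most $2$. Thus $P_Ng=\sum g(x_i)e_i$ defines a projection onto $A_N$ of norm at most $2$, and $P_Ng\to g$ for every $g\in\cA(X)$.

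The function $\Phi_N(x,y)=\sum e_i(x)f(x_i,y)$ is analytic on $X\times Y$. For each $y$, we have $\Phi_N(\cdot,y)=P_Nf(\cdot,y)\to f(\cdot,y)$ in $\cA(X)$. Put $\Psi_N=\Phi_{N+1}-\Phi_N$, and choose $a_N\in X(\Kb)$ such that $h_N=\Psi_N(a_N,\cdot)$ satisfies $2\|h_N\|_V\geq\|\Psi_N\|_{X\times V}$. The sequence $h_N$ tends to zero at every point of $Y(\Kb)$. By Proposition~\ref{prop:generic}, $\Psi_N\to0$ in $\cA(X\times V)$. Hence $\Phi_N$ converges there, and its limit is $f$.
\end{proof}

\begin{thm}\label{thm:main}
Let $X$ and $Y$ be rigid spaces. Every separately analytic function $f$ on $X\times Y$ is analytic in each of the following cases:
\begin{enumerate}[(a)]
\item $X$ and $Y$ are without boundary,
\item $Y$ is without boundary and $|K^\times|$ is uncountable,
\item $k$ is uncountable.
\end{enumerate}
\end{thm}

\begin{proof}
Analyticity can be checked on products of members of admissible coverings. Cases (b) and (c) thus follow from Proposition~\ref{prop:local-large}.

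In case (a), it suffices to prove that $f$ is analytic on $U\times V$ whenever $U\Subset X'$ and $V\Subset Y'$ for affinoid opens $X'\subseteq X$ and $Y'\subseteq Y$. The sets $E_m=\{x\in\widehat U:\|f(x,\cdot)\|_{Y'}\leq m\}$ increase to $\widehat U$. By Proposition~\ref{prop:thick}(a), one of them is $\frac12$-thick for $U$ in $X'$. Now apply Proposition~\ref{prop:local}.
\end{proof}

By induction, (a) and (c) extend to products of any finite number of spaces.

\subsection{Counterexamples over small fields}

The first example below adapts the standard one for polynomials over a countable field (cf.\ \cite{Palais}).

\begin{prop}\label{prop:counter}
Suppose that $k$ is countable, and let $X$ be an affinoid of positive dimension. There is a separately analytic function on $X\times Y$ which is not analytic in each of the following cases:
\begin{enumerate}[(a)]
\item $Y$ is an affinoid of positive dimension,
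\item $Y$ is the affine line and $|K^\times|$ is countable.
\end{enumerate}
\end{prop}

\begin{proof}
An affinoid of positive dimension maps onto $\D^1$. By pulling back, it suffices to find separately analytic functions on $\D^1\times\D^1$ and on $\D^1\times\mathbf{A}^1$, respectively, which are unbounded on $\D^1\times\D^1$.

Let $c_1,c_2,\ldots\in\cO_{\Kb}$ be representatives of the residue field of $\Kb$. Fix $\lambda\in K$ with $|\lambda|>1$, and put $u_j=\prod_{i\leq j}(T-c_i)$. Each $u_j$ has Gauss norm $1$. For each $x\in\cO_{\Kb}$ there is an $r<1$ with $|u_j(x)|\leq r$ for all large $j$. Finally, $u_j(c_{m+1})$ is a unit for $j\leq m$ and is zero for $j>m$.

For (a), take
\[
f(x,y)=\sum_{j\geq1}\lambda^j\bigl(u_j(x)u_j(y)\bigr)^{j^2}.
\]
When either variable is fixed, the series converges in the Tate algebra of the other. On the other hand, $|f(c_{m+1},c_{m+1})|=|\lambda|^m$.

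For (b), we first construct polynomials $w_j$ of Gauss norm $|\lambda|^j$ which tend to zero at every point of $\Kb$. For each $r\geq1$ in $|\Kb^\times|$, choose $\beta_r\in\Kb$ with $|\beta_r|=r$. Consider the polynomials $T/\beta_r-c_i$, where we require $|c_i|=1$ if $r>1$. They form a countable set $\{\ell_1,\ell_2,\ldots\}$; let $r_i$ be the radius belonging to $\ell_i$. Each $\ell_i$ has Gauss norm $1$, and each $y\in\Kb$ satisfies $|\ell_i(y)|<1$ for some $i$. On the set $\{|\ell_i|<1\}$, every $\ell_{i'}$ is bounded, and $|\ell_{i'}|\leq1$ if $r_{i'}\geq r_i$.

Fix $j$, and choose exponents $m_1,\dots,m_j$ one at a time, in order of non-decreasing radius. If each is large enough in terms of those already chosen, then $w_j=\lambda^j\prod_{i\leq j}\ell_i^{m_i}$ satisfies
\[
|w_j|\leq1/j\quad\text{on}\quad\bigcup_{i\leq j}\{|\ell_i|\leq1-1/j\}.
\]
These polynomials have the required properties.

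Now choose $n_j\geq1$ with $(1-1/j)^{n_j}\sup_{|y|\leq j}|w_j(y)|\leq1/j$, and put
\[
f(x,y)=\sum_{j\geq1}u_j(x)^{n_j}w_j(y).
\]
For fixed $y$ the series converges in $\cA(\D^1)$, because $w_j(y)\to0$. For fixed $x$ it converges uniformly on bounded sets, by the choice of $n_j$. But $f(c_{m+1},\cdot)$ has Gauss norm $|\lambda|^m$.
\end{proof}

\section{Restriction to curves}

From now on $K$ is algebraically closed, so that $K=\Kb=C$. We view partially proper rigid spaces as Berkovich spaces without boundary when convenient. The set $X(K)$ carries the topology induced by the absolute value.

\subsection{Analytic continuation in families}

The starting point is a Harnack inequality on curves.

\begin{lem}\label{lem:harnack}
Let $\Gamma$ be a smooth connected affinoid curve, and let $\Omega$ be a connected component of the complement of its Shilov boundary. If $B$ and $B'$ are closed disks in $\Omega$, then $B(K)$ is $\theta$-thick for $B'$ in $\Gamma$ for some $\theta>0$.
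\end{lem}

\begin{proof}
Let $\xi$ and $\xi'$ be the Shilov points of $B$ and $B'$. By semistable reduction, $\Gamma$ has a skeleton $\Sigma$ without loop edges whose vertices include $\xi$, $\xi'$ and the Shilov boundary of $\Gamma$. The complement of $\Sigma$ is a disjoint union of open disks.

Let $\|g\|_\Gamma=1$ and put $u=-\log|g|\geq0$. The function $u$ is non-decreasing along any path leading from $\Sigma$ into one of these disks. By the slope formula (see \cite[Theorem~5.15]{BPR} and \cite[Proposition~3.3.15]{Thuillier}), $u$ is therefore concave on each edge of $\Sigma$, and at each vertex $v\in\Omega$ its outgoing slopes along $\Sigma$ have non-positive sum.

Let $e$ be an edge from such a vertex $v$ to a vertex $w$, with length $l_e$ and initial slope $\sigma_e$. Concavity gives $0\leq u(w)\leq u(v)+l_e\sigma_e$, so $\sigma_e\geq-u(v)/l_e$. Applying this to the other edges $e'$ at $v$, we get $\sigma_e\leq u(v)\sum_{e'}1/l_{e'}$. Thus $u(w)\leq c\,u(v)$ for a constant $c\geq1$ depending only on $\Sigma$.

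The points $\xi'$ and $\xi$ are joined by a path in $\Sigma\cap\Omega$, with $L$ edges say. Then $u(\xi)\leq c^Lu(\xi')$, and we can take $\theta=c^{-L}$.
\end{proof}

To pass to higher dimensions we use the following result.

\begin{thm}[{Berkovich, \cite[Theorem~4.1.1]{Berkovich}; see also \cite[\S5]{GR}}]\label{thm:chain}
Let $\Omega$ be a connected $K$-analytic space without boundary, and let $x,x'\in\Omega(K)$. There are points $x=x_0,x_1,\dots,x_m=x'$ in $\Omega(K)$ and morphisms $\Gamma_i\to\Omega$, where $\Gamma_i$ is a connected smooth curve without boundary, such that $x_{i-1}$ and $x_i$ lie in the image of $\Gamma_i(K)$.
\end{thm}

\begin{thm}\label{thm:continuation}
Let $X$ be connected, smooth and partially proper, and let $Y$ be without boundary. Let $f\colon X(K)\times Y(K)\to K$ be a function. Suppose that $f(\cdot,y)$ is analytic for all $y$, and that $f(x,\cdot)$ is analytic for all $x$ in a non-empty open subset of $X(K)$. Then $f$ is analytic.
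\end{thm}

\begin{proof}
Call $x\in X(K)$ \emph{good} if $f(x,\cdot)$ is analytic. By Theorem~\ref{thm:main}(a), it suffices to show that every point is good.

\step{Step 1. The case of a connected smooth curve without boundary.}
Such a curve is covered by open sets $\Omega\subseteq\Gamma$ as in Lemma~\ref{lem:harnack}. A non-empty intersection of two of them contains a closed disk. It is therefore enough to show that if $\Omega$ contains a closed disk $B$ of good points, then all $K$-points of any closed disk $B'\subseteq\Omega$ are good.

Let $B_0\subsetneq B$ be a smaller closed disk, and let $V\Subset Y'$ be affinoid opens of $Y$. By Lemma~\ref{lem:polydisk}, for some $m$ the set
\[
E=\{x\in B_0(K):\|f(x,\cdot)\|_{Y'}\leq m\}
\]
is $\frac12$-thick for $B_0$ in $B$. By Lemma~\ref{lem:harnack} there is a $\theta>0$ such that
\[
\|g\|_{B'}\leq\|g\|_{B_0}^\theta\leq\|g\|_E^{\theta/2}\qquad\text{whenever }\|g\|_\Gamma=1.
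\]
Proposition~\ref{prop:local} now shows that $f$ is analytic on $B'\times V$. Such affinoids $V$ form an admissible covering of $Y$, so the points of $B'$ are good.

\step{Step 2. The general case.}
Let $G\subseteq X(K)$ be the interior of the set of good points. Cover $X$ by connected open sets $\Omega$, each contained in an affinoid $X'$ with an \'etale map $z\colon X'\to\D^n$. Since $X$ is connected, it suffices to show that $G$ contains $\Omega(K)$ as soon as it meets it. By Theorem~\ref{thm:chain}, we need only consider a map $\varphi\colon\Gamma\to\Omega$ from a connected smooth curve without boundary, and points $\gamma,\gamma'\in\Gamma(K)$ with $\varphi(\gamma)\in G$. We must prove that $\varphi(\gamma')\in G$.

By \cite[Proposition~1.7.1]{Huber}, we can write $\cO(X')=K\langle z,w_1,\dots,w_N\rangle/(P_1,\dots,P_N)$ with $\det(\partial P_i/\partial w_j)$ invertible. For small $r$, the implicit function theorem solves $P(z+v,w+\eta)=0$ by a tuple $\eta$ of functions on $X'\times\D^n_r$ which are small and vanish at $v=0$. We obtain a morphism
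\[
s\colon X'\times\D^n_r\to X',\qquad s(x,0)=x,\quad z(s(x,v))=z(x)+v.
\]

For all small $v$, the map $\varphi_v=s(\varphi(\cdot),v)$ sends a neighborhood of $\gamma$ into $G$. Step~1, applied to the function $(t,y)\mapsto f(\varphi_v(t),y)$, shows that $\varphi_v(\gamma')$ is good. As $z$ is \'etale, these points fill a neighborhood of $\varphi(\gamma')$ in $X(K)$. Hence $\varphi(\gamma')\in G$.
\end{proof}

\subsection{Functions which are analytic on every curve}

We say that $f\colon X(K)\to K$ is \emph{analytic on every curve} if $f\circ\varphi$ is analytic for every morphism $\varphi\colon\Gamma\to X$ from a smooth affinoid $K$-curve.

\begin{thm}\label{thm:curves}
Let $X$ be smooth. If $X$ is without boundary, or if $k$ is uncountable, then every function $f$ which is analytic on every curve is analytic. If $k$ is countable, this fails for $X=\D^2$.
\end{thm}

\begin{proof}
For the first assertion, we may replace $X$ by a connected affinoid of dimension $n\geq1$. We must prove that $f$ is analytic on $U$, where either $U\Subset X$, or $U=X$ and $k$ is uncountable.

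\step{Step 1. Choice of a chart.}
Take a Noether normalization $\pi\colon X\to\D^n$, and a tuple $a$ of $n$ power-bounded functions whose differentials form a basis at some point. For $|\varepsilon|<1$, the map $\pi+\varepsilon a$ has the same reduction as $\pi$, so it is finite \cite[\S6.3.5, Theorem~1]{BGR}. Its Jacobian at the chosen point is a non-zero polynomial in $\varepsilon$. We may thus assume that $\pi$ is generically \'etale. It is also flat, because $X$ and $\D^n$ are regular.

By Lemma~\ref{lem:hull}, it suffices to prove that $f$ is analytic on $X'=\pi^{-1}(B)$. Here $B$ is a closed polydisk of radius less than $1$ in the first case, and $B=\D^n$ in the second.

\step{Step 2. Symmetric functions.}
Let $m_x$ be the multiplicity of $x$ in its fiber. For $z\in\D^n(K)$ and $b\in\cO(X)$, put
\[
\tau_b(z)=\sum_{\pi(x)=z}m_xb(x)f(x),\qquad\chi(z,T)=\prod_{\pi(x)=z}(T-f(x))^{m_x}.
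\]
Let $L\subseteq\D^n$ be a line parallel to a coordinate axis. Let $\Gamma_i$ be the normalizations of the irreducible components of $\pi^{-1}(L)$, and let $n_i$ be the multiplicities of these components. For $z\in L(K)$, the cycle $\sum m_x[x]$ is the sum of the images of the fibers of the maps $\Gamma_i\to L$, weighted by the $n_i$ (see \cite[Appendix~A.2--A.3]{Fulton}).

The function $f$ is analytic on each $\Gamma_i$. So on $L$, the function $\tau_b$ is a sum of traces of analytic functions, and $\chi$ is a product of their characteristic polynomials. Thus $\tau_b$ and the coefficients of $\chi$ are analytic in each variable. Applying Theorem~\ref{thm:main}(a) to the open unit polydisk containing $B$, or Theorem~\ref{thm:main}(c) to $\D^n$, we see that they are analytic on $B$.

\step{Step 3. Recovering $f$.}
Over a dense Zariski open subset of $\D^n$, the diagonal in $X\times_{\D^n}X$ is cut out by an idempotent. Clearing its denominator, we find a non-zero $\delta\in\cO(\D^n)$ and elements $b_i,b_i'\in\cO(X)$ with the following property. If $\delta(z)\neq0$, then the fiber over $z$ is reduced, and for $x,x'$ in this fiber the sum $\sum b_i'(x)b_i(x')$ equals $\delta(z)$ if $x=x'$ and $0$ otherwise. On the locus $\delta\neq0$ in $X'$, the function $f$ therefore agrees with
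\[
\psi=\delta^{-1}\sum_i b_i'\,\tau_{b_i}.
\]
This meromorphic function is a root of the monic polynomial $\chi$. Since $X'$ is normal, $\psi$ is analytic.

Finally, every point of $X'(K)$ lies on a disk in $X'$ on which $\delta$ is not identically zero. On this disk $f$ and $\psi$ are analytic and agree outside a finite set, so they agree everywhere. Hence $f=\psi$ on $X'$.

\step{Step 4. The counterexample.}
Suppose that $k$ is countable. List the irreducible polynomials in $k[x,y]$ up to scalars, and lift them to $Q_1,Q_2,\ldots\in\cO_K[x,y]$. Fix $\lambda\in K$ with $|\lambda|>1$, and put
\[
f=\sum_{j\geq1}\lambda^j(Q_1\cdots Q_j)^{j^2}.
\]
Let $\Gamma\to\D^2$ be a morphism from an affinoid of dimension at most one. The reduction of $\Gamma$ has dimension at most one, so it maps into a curve in $\mathbf{A}^2_k$. Hence $\|Q_1\cdots Q_m\|_\Gamma<1$ for some $m$, and the series converges in $\cO(\Gamma)$. Thus $f$ is defined at every point and is analytic on every curve.

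For each $m$, Hensel's lemma gives a point at which $Q_{m+1}$ vanishes and $Q_1,\dots,Q_m$ are units. At this point $|f|=|\lambda|^m$. So $f$ is unbounded, and it is not analytic.
\end{proof}

\end{document}
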